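\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sV}{\mathsf V}
\newcommand{\sv}{\mathsf v}
\newcommand{\vY}{{\vec Y}}
\newcommand{\vW}{{\vec W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\title{\bf Selberg Integral for $\mathfrak{gl}(m|n)$\\ and AGT Relation for Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $A_{N-1}$ Selberg average of one generalized Jack polynomial is now known to give the fundamental matter factors of the Nekrasov function. We evaluate the average with two independent sets of Young diagrams, and we do so for the root system of $\mathfrak{gl}(m|n)$, with bosonic and fermionic screening charges. The answer is a product for general $\beta$. For $\mathfrak{gl}(N)$ it contains the bifundamental factor, and hence the AGT relation for linear and circular quivers. It also gives all matrix elements of the degenerate Toda fields in antisymmetric representations. The proof rests on the Gauss decomposition of the Miura operator.
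\end{abstract}

\tableofcontents

\section{Introduction}

In 2009 Alday, Gaiotto and Tachikawa \cite{AGT} found that instanton sums of $SU(2)$ quiver gauge theories agree with Virasoro conformal blocks. Wyllard \cite{Wy} extended this to $SU(N)$ and the $W_N$ algebra. A direct route to the identity is to expand the Dotsenko--Fateev integral in Selberg averages of symmetric polynomials \cite{MMS}. Zhang and Matsuo \cite{ZM} made this reduction for $SU(N)$ and conjectured the required average of $N$ Schur polynomials at $\beta=1$. Albion, Rains and Warnaar \cite{ARW} proved a form of it with a suitable contour; see also \cite{YHHZ}.

For general $\beta$ one needs generalized Jack polynomials \cite{MS,MMZ}. Their averages were recently evaluated for $N=2$ \cite{CWZ}, and then for all $N$, together with the $q$-analogue, by Yuan, Chen, Wang and Zhang \cite{YCWZ,CYWZ}. These formulae give the four-point AGT relation. They involve one set of Young diagrams, the root system $A_{N-1}$, and a vertex operator attached to an end of the Dynkin diagram.

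In this paper we remove all three restrictions. Our main result, Theorem \ref{thm}, reads schematically
\[
\Big\langle\,\langle \vY|\,\text{vertex operator}\times\text{screening currents}\,|\vW\rangle\,\Big\rangle_{\text{Selberg}}
=\text{product of Nekrasov factors}.
\]
Here $\vY$ and $\vW$ are arbitrary. The screening currents follow any Dynkin diagram of $\mathfrak{gl}(m|n)$, and the vertex operator may sit anywhere along it. We also prove that the normalizing integral is nonzero for explicit contours.

One special case was anticipated. For a semi-degenerate $W_N$ field, the bifundamental form of the matrix elements was found in \cite{AFLT} for $N=2$ (see also \cite{Neg1}) and by Fateev and Litvinov \cite{FL} for all $N$. According to \cite{ARW}, the Selberg recursion stated in \cite{FL} is incorrect beyond $A_2$. The $q$-analogue is proved in \cite{Neg2,FOS}, and \cite{CYWZ} relates it to Jackson sums. In this case we contribute a direct four-dimensional proof that includes the contour integral. To our knowledge the formulae for the superalgebras, and for antisymmetric degenerate fields between arbitrary states, are new.

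In \S\ref{s:review} we recall Nekrasov factors and generalized Jack polynomials. In \S\ref{s:DF} we define the integral, derive its Ward identity and state the theorem. In \S\ref{s:proof} we solve the Ward identity and deduce the AGT relation. Appendix \ref{a:lem} proves three lemmas on the Miura operator, and appendix \ref{a:nz} proves the non-vanishing of the integral.

\section{A brief review of Nekrasov factors and generalized Jack polynomials}
\label{s:review}

We take $\beta\notin\mathbb Q$ and put $h=\beta-1$, $\Lambda=\mathbb Z+\beta\mathbb Z$. There are $N$ \emph{sites}. Site $i$ is either \emph{even}, with $\beta_i=\beta$, or \emph{odd}, with $\beta_i=1-\beta$. In both cases $\beta_i(\beta_i-1)=\beta h$. The $SU(N)$ theory has only even sites.

A momentum $a\in\mathbb C^N$ is \emph{generic} if $1,\beta,a_1-a_N,\dots,a_{N-1}-a_N$ are linearly independent over $\mathbb Q$. A pair $(b,a)$ is generic if both members are, and $b_i-a_l\notin\Lambda$ for $i\ne l$.

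\paragraph{Nekrasov factor}
Place a Young diagram $Y$ at site $i$ with momentum $a_i$. We identify the box in row $r$ and column $s$ with its content $\phi=a_i+s-1-\beta_i(r-1)$. Let
\begin{equation}
S(z)=1-\frac{\beta}{z(z+h)},\qquad
G_i(z)=h^{\nu_i}\frac{\Gamma(z/h+1)}{\Gamma(z/h+1-\nu_i)},\qquad \nu_i=\frac{\beta_i-1}{h}.
\end{equation}
Then $S(z)=S(-z-h)$, $G_i(z)=z$ at an even site, and
\begin{equation}\label{G}
z\,G_i(z-h)=(z+1-\beta_i)\,G_i(z).
\end{equation}
We define
\begin{equation}
D_Y(z)=G_i(z-a_i)\prod_{\phi\in Y}S(z-\phi),\qquad \psi_Y(z)=\frac{D_Y(z-h)}{D_Y(z)} .
\end{equation}
For $Y$ at site $i$ with momentum $b_i$ and $W$ at site $l$ with momentum $a_l$, the Nekrasov factor is
\begin{equation}
\sN(Y,W)=\prod_{\phi\in Y}G_l(\phi-a_l)\prod_{\phi'\in W}G_i(\phi'-h-b_i)\prod_{\phi\in Y,\,\phi'\in W}S(\phi-\phi').
\end{equation}
Adding a box gives
\begin{equation}\label{addbox}
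\sN(Y+\phi,W)=D_W(\phi)\,\sN(Y,W),\qquad \sN(Y,W+\phi')=D_Y(\phi'-h)\,\sN(Y,W).
\end{equation}

Write $\arm_Y=Y_r-s$ and $\leg_Y=Y'_s-r$ for the box $(r,s)$. For two even sites, the standard character identity \cite{NY} turns $\sN$ into a polynomial in $x=b_i-a_l$:
\begin{equation}\label{armleg}
\sN(Y,W)=\prod_{\square\in Y}\big(x-\arm_W-1-\beta\leg_Y\big)\prod_{\square\in W}\big(-x-\arm_Y-\beta(\leg_W+1)\big).
\end{equation}
We also need the hook products
\[
c_Y=\prod_{\square\in Y}\big(\arm_Y+\beta_i(\leg_Y+1)\big),\qquad c'_Y=\prod_{\square\in Y}\big(\arm_Y+1+\beta_i\leg_Y\big).
\]
Let $\theta_Y(\square)$ be the contribution of one box to $c_Y/c'_Y$, with $\theta_Y(\square)=1$ for $\square\notin Y$.

\paragraph{Quiver partition function}
For even sites, $z_{\rm bif}(\vY,\vW)=\prod_{i,l}\sN(Y_i,W_l)$ is the bifundamental factor, with the mass absorbed in the momenta. Up to the usual sign conventions, the instanton sum of the conformal linear quiver $U(N)^n$ is \cite{Nek}
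\begin{equation}\label{Zinst}
Z_{\rm inst}=\sum_{\vY^1,\dots,\vY^n}\ \prod_{A=1}^{n}\frac{q_A^{|\vY^A|}}{z_{\rm bif}(\vY^A,\vY^A)}\ \prod_{A=0}^{n}z_{\rm bif}(\vY^{A},\vY^{A+1}),
\end{equation}
where $\vY^A$ has momentum $a^A$ and $\vY^0=\vY^{n+1}=\emptyset$. For the circular quiver the last product starts at $A=1$, $\vY^{n+1}$ has the same diagrams as $\vY^1$, and $a^{n+1}-a^1\propto(1,\dots,1)$.

\paragraph{Generalized Jack polynomials}
The Fock space is the polynomial ring in $p_n^{(i)}$, $n\ge1$, with $\deg p^{(i)}_n=n$. For $n>0$ put
\[
j^{(i)}_n=n\frac{\partial}{\partial p^{(i)}_n},\qquad j^{(i)}_{-n}=\beta_ip^{(i)}_n,\qquad j^{(i)}_0=a_i,\qquad
I^{(i)}_{\pm n}=\frac{j^{(i)}_{\pm n}}{\beta_i},\qquad I_{\pm n}=\sum_iI^{(i)}_{\pm n}.
\]
The Hamiltonian is
\begin{align}
H&=\sum_iH_i-\beta h\sum_{i<l}\sum_{n>0}n\,I^{(l)}_{-n}I^{(i)}_n,\label{H}\\
H_i&=\frac1{2\beta_i}\sum_{m,n>0}\big(j_{-m-n}j_mj_n+j_{-m}j_{-n}j_{m+n}\big)+\frac1{\beta_i}\sum_{n>0}\Big(a_i+\frac{1-\beta_i}{2}(n-1)\Big)j_{-n}j_n,\nonumber
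\end{align}
with $j=j^{(i)}$ in the second line. For even sites this is the operator of \cite{SV,MO,MMZ}. The eigenfunctions of $H_i$ are the monic Jack polynomials $P_Y$ with parameter $1/\beta_i$, and the eigenvalue is $\sum_{\phi\in Y}\phi$ \cite{Mac}.

The last term of \eqref{H} lowers the multidegree $(|Y_1|,\dots,|Y_N|)$ in lexicographic order. For generic $a$, different multidegrees of the same total degree have different eigenvalues. Hence there is a unique eigenfunction
\[
J_\vY=\prod_iP_{Y_i}(p^{(i)})+\text{terms of lower multidegree},\qquad HJ_\vY=\Big(\sum_{\phi\in\vY}\phi\Big)J_\vY .
\]
The dual basis is defined by $\exp\sum_{i,n}\beta_ip^{(i)}_n\tilde p^{(i)}_n/n=\sum_\vY J_\vY(p)J^*_\vY(\tilde p)$.

\section{Screened vertex operator and Selberg formula}
\label{s:DF}

\subsection{Miura operator and Dotsenko--Fateev integral}

Let $\vartheta=w\partial_w$ and $z=-h\vartheta$, so that $F(z)\,w=w\,F(z-h)$. We use formal pseudo-differential operators $\sum_{r\ge0}f_r(w)z^{\nu-r}$, and read $G_i(z)$ as its asymptotic series $z^{\nu_i}(1+O(1/z))$. For a function $\chi(w)$ put
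\[
G_i(z-\chi)=g\,G_i(z)\,g^{-1},\qquad -h\vartheta g=\chi g .
\]
Its coefficients are differential polynomials in $\chi$. With $j^{(i)}(w)=\sum_nj^{(i)}_nw^{-n}$, the Miura operator is
\begin{equation}
\cL=\cL_1\cdots\cL_N,\qquad \cL_i=\,:\!G_i\big(z-j^{(i)}(w)\big)\!:\,.
\end{equation}
For even sites it is the usual generating operator of $W_N\times U(1)$. The odd factors are those of Proch\'azka and Rap\v c\'ak \cite{PR}. They lead to the W-algebras attached to $\mathfrak{gl}(m|n)$ in \cite{BFM}.

Next we define the integral. Choose a site $k$ and charges
\begin{equation}\label{m}
m_i=0\quad(i<k),\qquad m_i=1-\beta\quad(i>k),
\end{equation}
with $m_k$ arbitrary if site $k$ is even, and $m_k\in\{0,1-\beta\}$ if it is odd.

Node $i$ lies between sites $i$ and $i+1$ and carries a set $x^{(i)}$ of $N_i$ variables. We put $N_0=N_N=0$. List all variables in any order as $x_1,\dots,x_M$, with $x_s$ on node $i_s$. The Selberg weight is
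\begin{equation}
\Phi=\prod_sx_s^{u_{i_s}}(x_s-1)^{v_{i_s}}\prod_{t<s}(x_s-x_t)^{\gamma_{i_si_t}},
\end{equation}
where
\begin{equation}
u_i=a_i-a_{i+1}+\beta_i-1,\quad v_i=m_i-m_{i+1},\quad
\gamma_{ii}=\beta_i+\beta_{i+1},\quad\gamma_{i-1,i}=\gamma_{i,i-1}=-\beta_i,
\end{equation}
and all other $\gamma$'s vanish. Modulo integers, $\gamma$ is $\beta$ times the symmetrized Cartan matrix of $\mathfrak{gl}(m|n)$. A node between sites of opposite parity has $\gamma_{ii}=1$ and is fermionic.

Put $r^{(i)}_n=\sum_{x\in x^{(i)}}x^n-\sum_{x\in x^{(i-1)}}x^n$. The normal ordered product of the vertex operator at $1$ with the screening currents is
\begin{equation}\label{V}
\sV(x)=\exp\Big(\sum_{i,\,n>0}\frac{m_i+\beta_ir^{(i)}_n}{n}\,p^{(i)}_n\Big)
\exp\Big(-\sum_{i,\,n>0}\Big(\frac{m_i+h}{\beta_i}+r^{(i)}_{-n}\Big)\frac{\partial}{\partial p^{(i)}_n}\Big).
\end{equation}
It changes the momentum $a$ into
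\begin{equation}
b_i=a_i+m_i+\beta_i(N_i-N_{i-1}).
\end{equation}
Define Laurent polynomials $\sV_{\vY\vW}(x)$ by $\sV(x)J_\vW=\sum_\vY\sV_{\vY\vW}(x)J_\vY$. From now on $\vW$ carries momentum $a$ and $\vY$ carries momentum $b$. In particular
\[
\sV_{\vY\emptyset}=J^*_\vY\big(r^{(i)}_n+m_i/\beta_i\big),\qquad
\sV_{\emptyset\vW}=J_\vW\big(-r^{(i)}_{-n}-(m_i+h)/\beta_i\big).
\]

The variable $x_s$ runs counterclockwise over a loop $C_s$ from $0$ to $0$, which encloses $(0,1]$ and avoids the negative axis. Each $C_s$ lies inside $C_{s+1}$. The loops meet only at $0$, where they are straight and have distinct directions. We use the principal branch of $\Phi$ at $1<x_1<\dots<x_M$. At $\beta=1$ these reduce to the contours of \cite{ARW}.

Let $\varrho(x)$ be rational with poles only at $x_s=0$, $x_s=1$ and $x_s=x_t$. On the contour $|x_s-x_t|\ge{\rm const}\cdot\max(|x_s|,|x_t|)$. So for large $\operatorname{Re}u_i$ the integral $\int\Phi\varrho\,dx$ converges, and
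\begin{equation}\label{stokes}
\int\partial_{x_s}(\Phi\varrho)\,dx=0 .
\end{equation}
Near the origin, order the $|x_s|$ and use their successive ratios as coordinates. This continues the integral meromorphically in the $u_i$. Poles occur only where a nontrivial integer combination of the $u_i$ lies in $\Lambda$, and so not at generic $a$. Equation \eqref{stokes} survives the continuation. We write
\[
\cS=\int\Phi\,dx,\qquad V=\int\Phi\,\sV\,dx .
\]

\subsection{Reduction to a Ward identity}

\begin{prop}\label{p:ward}
Let $\cL$ and $\cL'$ be the Miura operators with momenta $a$ and $b$. Then
\begin{equation}\label{ward}
\cL'\,(w-1)\,V=(w-1)\,V\,\cL .
\end{equation}
\end{prop}
For even sites this is the rational counterpart of the exchange relation in \cite{Neg2,FOS}.

\paragraph{Proof:}
All matrix elements are generated by coherent states with $\langle\eta|j^{(i)}_{-n}=\eta^{(i)}_n\langle\eta|$ and $j^{(i)}_n|\xi\rangle=\xi^{(i)}_n|\xi\rangle$, where $\xi,\eta$ are formal parameters. Put $\Psi=\Phi\,\langle\eta|\sV|\xi\rangle$ and
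\begin{align*}
\chi_i(w)&=a_i+\sum_{n>0}\big(\eta^{(i)}_nw^n+\xi^{(i)}_nw^{-n}\big)+\frac{m_iw}{w-1}
+\sum_{x\in x^{(i)}}\frac{\beta_iw}{w-x}-\sum_{x\in x^{(i-1)}}\frac{\beta_iw}{w-x},\\
\mathcal M&=G_1(z-\chi_1)\cdots G_N(z-\chi_N)\,(w-1).
\end{align*}
In $\cL'\sV$, Wick's theorem replaces $j^{(i)}(w)$ by the expansion of $\chi_i$ at $w=\infty$. In $\sV\cL$, it replaces it by the expansion of $\chi_i+hw/(w-1)$ at $w=0$. Moreover
\begin{equation}\label{move}
G_i(z-\chi)\,(w-1)=(w-1)\,G_i\Big(z-\chi-\frac{hw}{w-1}\Big).
\end{equation}
So the two integrands in \eqref{ward} are the expansions of $\Psi\mathcal M$ at $\infty$ and at $0$. Their coefficients of $w^n$ differ by the residues of $w^{-n-1}\Psi\mathcal M$ at $w=1$ and at $w=x_s$.

There is no pole at $w=1$. By \eqref{move}, moving $w-1$ to the left removes the pole from every factor with $m_i=-h$. The factors with $m_i=0$ are regular. If site $k$ is even, then $(z-\chi_k)(w-1)$ is regular for any $m_k$.

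Now let $x\in x^{(i)}$ and $\rho=w/(w-x)$. Write $\chi_i=\tilde\chi_i+\beta_i\rho$ and $\chi_{i+1}=\tilde\chi_{i+1}-\beta_{i+1}\rho$. We have
\[
G_i(z-\beta_i\rho)=\frac{G_i(z)}{z+\beta-\beta_i}\,(z+\beta-\beta_i-\beta\rho),\qquad
G_{i+1}(z+\beta_{i+1}\rho)=(z+\beta\rho)\,\frac{G_{i+1}(z)}{z}.
\]
These are trivial at even sites. At odd sites the left sides are $(w-x)G_i(z)(w-x)^{-1}$ and $(w-x)^{-1}G_{i+1}(z)(w-x)$, and the identities follow from \eqref{G}. After conjugation they hold with $z$ replaced by $z-\tilde\chi$. Therefore
\[
\mathcal M=C\,(z+\beta-\beta_i-\tilde\chi_i-\beta\rho)(z-\tilde\chi_{i+1}+\beta\rho)\,C',
\]
where $C$ and $C'$ do not depend on $x$ and are regular at $w=x$.

Use $[z,\rho]=h\,x\partial_x\rho$ and $\rho^2=\rho+x\partial_x\rho$. Up to terms regular at $w=x$, the middle product is
\[
-\beta\Big(x\partial_x\rho+\big(\beta_i+\tilde\chi_i(x)-\tilde\chi_{i+1}(x)\big)\rho\Big)=-\beta\,\Psi^{-1}\partial_x(x\rho\Psi),
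\]
because $x\partial_x\log\Psi=\beta_i-1+\tilde\chi_i(x)-\tilde\chi_{i+1}(x)$. The residue is thus
\[
-\beta\,\partial_x\Big(x\,\Psi\operatorname*{Res}_{w=x}w^{-n-1}C\rho\,C'\Big).
\]
At each order in $z,\xi,\eta$ it integrates to zero by \eqref{stokes}. {\bf QED}

\subsection{Known results and a theorem on Selberg average}

Suppose all sites are even and $k=1$ or $N$. Then $\Phi$ is the weight of Warnaar's integral \cite{War1}, and \cite{YCWZ,CYWZ} evaluate the averages with $\vY$ or $\vW$ empty, using other contours. For $1<k<N$ we have $v_{k-1}+v_k=\beta-1$. This condition appears, with ordinary Jack insertions, in Warnaar's $A_2$ integral \cite{War2}; see also the companion integral in \cite{ARW}.

To state the general formula, assume
\begin{equation}\label{odd}
b_i-a_i\in\{0,\,1-\beta\}\quad\text{at every odd site}.
\end{equation}
Define a factor $\sv_{YW}$ for each site as follows.
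\begin{itemize}
\item At an even site, $\sv_{YW}=\sN(Y,W)/(c'_Yc_W)$, with $\sN$ given by \eqref{armleg}.
\item At an odd site with $b_i-a_i=1-\beta$, it vanishes unless $Y/W$ is a horizontal strip. It is then $\prod\theta_Y(\square)/\theta_W(\square)$ over the boxes in the columns that meet the strip.
\item At an odd site with $b_i=a_i$, it vanishes unless $W/Y$ is a horizontal strip. It is then the same product over the columns that do not meet the strip.
\end{itemize}
Put
\begin{equation}\label{Z}
Z_{\vY\vW}=\Xi_{\vY\vW}\prod_i\sv_{Y_iW_i},\qquad
\Xi_{\vY\vW}=\frac{\prod_{i\ne l}\sN(Y_i,W_l)}{\prod_{l<i}\sN(Y_i,Y_l)\,\sN(W_l,W_i)} .
\end{equation}
By \eqref{G} and \eqref{odd} the Gamma functions cancel, so $Z_{\vY\vW}$ is a ratio of products of linear factors.

\begin{theorem}\label{thm}
Assume \eqref{m} and \eqref{odd}, and let $(b,a)$ be generic. For any parities of the sites, any order of the loops, and all $\vY,\vW$,
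\begin{equation}\label{main}
\int\Phi(x)\,\sV_{\vY\vW}(x)\,dx=\cS\;Z_{\vY\vW}.
\end{equation}
\end{theorem}

The next statement shows that one may divide by $\cS$. Let $\Sigma_i=\{0,1-\beta\}$ at an odd site. At an even site let
\[
\Sigma_i=\beta\,\mathbb Z_{\ge0}\ \ (i<k),\qquad \Sigma_k=m_k+\beta\mathbb Z,\qquad \Sigma_i=1-\beta-\beta\,\mathbb Z_{\ge0}\ \ (i>k).
\]
Call the order of the loops \emph{admissible} if, for every $s$, the shifts $b_i-a_i$ computed from $x_1,\dots,x_s$ alone lie in $\Sigma_i$.

\begin{prop}\label{p:nz}
Let the order be admissible, and let $m_k\notin\Lambda$ if site $k$ is even. Then $\cS$ is not identically zero as a function of $a$.
\end{prop}

If site $k$ is even, every choice of $b_i-a_i\in\Sigma_i$ for $i\neq k$ comes from an admissible order. One lists the nodes in strings $k,k+1,\dots$ and $k-1,k-2,\dots$, with the longest strings first.

For large $\operatorname{Re}u_i$ the integrals are holomorphic in $\beta$, so \eqref{main} extends to all $\beta$ where its ingredients are regular. At $\beta=1$ with even sites, $J_\vY$ is a product of Schur polynomials. The case $k=N$, $\vW=\emptyset$ is then the average studied in \cite{ZM,ARW}.

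As the simplest fermionic example, take site $1$ even, site $2$ odd, $k=1$ and one variable. With $b_{12}=b_1-b_2$, the beta integral gives $\langle x\rangle=(b_{12}-m_1)/(b_{12}+\beta)$. The degree one part of $\cS^{-1}V\cdot1$ is
\[
(m_1+\beta\langle x\rangle)\,p^{(1)}_1+(1-\beta)(1-\langle x\rangle)\,p^{(2)}_1
=\frac{(m_1+\beta)\,b_{12}}{b_{12}+\beta}\Big(p^{(1)}_1+\frac{1-\beta}{b_{12}}\,p^{(2)}_1\Big).
\]
The last bracket is $J_{(\square,\emptyset)}$, in agreement with \eqref{Z}.

\section{Selberg formula and AGT relation from the Ward identity}
\label{s:proof}

We need three lemmas, which are proved in appendix \ref{a:lem}. The first is a form of the known fact that the Miura operator is an $R$-matrix \cite{GR,GRZ}. Put
\[
T=\frac{z(z+h)}{2h},\qquad X_\pm=-\beta\sum_{n>0}n\,I_{\mp n}w^{\pm n}.
\]

\begin{lemma}\label{l:lax}
$[\,I_n+w^n/h,\ \cL\,]=0$ for $n\ne0$, and $(H+T+X_+)\,\cL=\cL\,(H+T+X_-)$.
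\end{lemma}

Regard $\cL$ as a block matrix with respect to the degree. A block that raises the degree by $n$ is $w^n$ times a series in $z$, and the leading power of $z$ multiplies the unit matrix. Successive elimination therefore gives a unique Gauss decomposition
\[
\cL=L\,\cD(z)\,U .
\]
Here $L-1$ raises the degree, $\cD$ preserves it, and $U-1$ lowers it. Negu\c t uses a factorization of this type for $q$-deformed W-currents \cite{Neg2}. The operator $\cD$ is closely related to the Lax construction of Nazarov and Sklyanin \cite{NS}; see \cite{Mi} for several alphabets. Put
\[
e(z)=(z-\ad H)^{-1}I_{-1},\qquad f(z)=(z+\ad H)^{-1}I_1 .
\]

\begin{lemma}\label{l:gauss}
{\rm(i)} $[H,\cD]=0$, and the first terms of $L$ and $U$ are $L=1-\beta\,w\,e(z)+\cdots$ and $U=1-\beta f(z)\,w^{-1}+\cdots$.

{\rm(ii)} Let $\cL'$ be a Miura operator or $w\cL w^{-1}$, and mark its Gauss data by primes. Let $A$ and $B$ be Fock space operators of degrees $n$ and $n+1$ with $\cL'(A+wB)=(A+wB)\cL$. Then
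\begin{align}
\cD'(z)^{-1}A\,\cD(z)&=A-\beta f'(z)B+\beta Bf(z+h),\label{gF}\\
\cD'(z-h)\,B\,\cD(z)^{-1}&=B+\beta e'(z)A-\beta Ae(z).\label{gE}
\end{align}
\end{lemma}

\begin{lemma}\label{l:pieri}
For generic momentum, $\cD(z)J_\vY=D_\vY(z)J_\vY$ with $D_\vY=\prod_iD_{Y_i}$, and
\[
I_{-1}J_\vY=\sum_\phi e_{\vY,\phi}\,J_{\vY+\phi},\qquad I_1J_\vY=\sum_\phi f_{\vY-\phi,\phi}\,J_{\vY-\phi}.
\]
The sums run over addable and removable boxes. For a box at site $i$,
\begin{equation}\label{ef}
e_{\vY,\phi}=e_{Y_i,\phi}\prod_{l<i}\psi_{Y_l}(\phi),\qquad f_{\vY,\phi}=f_{Y_i,\phi}\prod_{l>i}\psi_{Y_l}(\phi),
\end{equation}
where $e_{Y_i,\phi}$ and $f_{Y_i,\phi}$ are the coefficients for ordinary Jack polynomials. All these coefficients are nonzero.
\end{lemma}
Lemma \ref{l:pieri} is the expected affine Yangian action \cite{SV,MO}. We prove it directly because we need it for the Gauss factors and for both parities.

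Let $V_n$ be the part of $V$ of degree $n$. Separating powers of $w$ in \eqref{ward} gives $\cL'(V_n-wV_{n+1})=(V_n-wV_{n+1})\cL$. Lemmas \ref{l:gauss} and \ref{l:pieri} turn this into
\begin{align}
V_{\vY\vW}\Big(\frac{D_\vW(z)}{D_\vY(z)}-1\Big)
&=\beta\sum_\phi\frac{f_{\vY,\phi}V_{\vY+\phi,\vW}}{z-\phi}-\beta\sum_{\phi'}\frac{f_{\vW-\phi',\phi'}V_{\vY,\vW-\phi'}}{z+h-\phi'},\label{F}\\
V_{\vY\vW}\Big(\frac{D_\vY(z-h)}{D_\vW(z)}-1\Big)
&=\beta\sum_{\phi'}\frac{e_{\vW,\phi'}V_{\vY,\vW+\phi'}}{z-\phi'}-\beta\sum_\phi\frac{e_{\vY-\phi,\phi}V_{\vY-\phi,\vW}}{z-\phi}.\label{E}
\end{align}
By \eqref{odd}, both sides are rational in $z$. For even sites, recursions of this kind for the Nekrasov factor appear in \cite{KMZ,BMZ}. Here they are derived for the integral.

In each equation the first sum has distinct poles and nonzero coefficients, and all other terms involve fewer boxes. By induction on $|\vY|+|\vW|$, a solution is determined by $V_{\emptyset\emptyset}$. Since $V_{\emptyset\emptyset}=\cS$ and $Z_{\emptyset\emptyset}=1$, Theorem \ref{thm} follows once we show that $Z$ solves \eqref{F} and \eqref{E}.

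\subsection{Special case: $N=1$}

There are no screening charges, and $V=\sV$ with $m=b-a$. It satisfies \eqref{F} and \eqref{E} by Proposition \ref{p:ward}. We check that its matrix is $\sv$.

At an odd site, $\sV$ is multiplication by $\exp(\beta_1\sum_np_n/n)$ if $m=1-\beta$, and the shift $p_n\mapsto p_n+1$ if $m=0$. The two formulae for $\sv$ are the Jack Pieri rule and its adjoint \cite[VI (6.24), \S10]{Mac}.

At an even site we recover the formula of Carlsson and Okounkov \cite{CO}. Take $m\notin\Lambda$. The residue of \eqref{F} at $z=\phi$ gives $V_{Y+\phi,W}=D_W(\phi)V_{YW}$ up to a factor independent of $W$. By \eqref{addbox},
\[
V_{YW}=C_Y\,V_{\emptyset W}\,\frac{\sN(Y,W)}{\sN(\emptyset,W)}
\]
with $C_Y$ independent of $W$. Now $c_YP_Y$ at $p_n=t/\beta$ is the product of the contents of $Y$ with momentum $t$, and the squared norm of $P_Y$ is $c'_Y/c_Y$ \cite[VI \S10]{Mac}. Hence $V_{\emptyset W}=\sN(\emptyset,W)/c_W$ and $V_{Y\emptyset}=\sN(Y,\emptyset)/c'_Y$. This gives $V=\sv$. Both sides are polynomial in $m$, so the result holds for all $m$.

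\subsection{General case: arbitrary $N$ and parities}

For boxes $\phi,\phi'$ at site $i$, equation \eqref{addbox} gives
\begin{equation}\label{ratio}
\begin{split}
\frac{\Xi_{\vY+\phi,\vW}}{\Xi_{\vY\vW}}&=\prod_{l<i}\frac{D_{W_l}(\phi)}{D_{Y_l}(\phi)}\prod_{l>i}\frac{D_{W_l}(\phi)}{D_{Y_l}(\phi-h)},\\
\frac{\Xi_{\vY,\vW+\phi'}}{\Xi_{\vY\vW}}&=\prod_{l<i}\frac{D_{Y_l}(\phi'-h)}{D_{W_l}(\phi'-h)}\prod_{l>i}\frac{D_{Y_l}(\phi'-h)}{D_{W_l}(\phi')}.
\end{split}
\end{equation}
Insert $Z$ into \eqref{F}. Both sides vanish at infinity, so it suffices to compare their poles.

Put $R_l=D_{W_l}/D_{Y_l}$. Its poles lie in $(a_l+\Lambda)\cup(b_l+\Lambda)$, and these sets are disjoint for different $l$. By the case $N=1$, the function $\sv_{Y_iW_i}R_i(z)$ has only simple poles, with residues given by the one-site version of \eqref{F}. This remains true when $\sv_{Y_iW_i}=0$ or when two poles coincide. In view of \eqref{ef}, the residues of \eqref{F} at site $i$ therefore agree provided that
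\begin{align*}
\Xi_{\vY+\phi,\vW}\prod_{l>i}\psi_{Y_l}(\phi)&=\Xi_{\vY\vW}\prod_{l\ne i}R_l(\phi),\\
\Xi_{\vY,\vW-\phi'}\prod_{l>i}\psi_{W_l}(\phi')&=\Xi_{\vY\vW}\prod_{l\ne i}R_l(\phi'-h).
\end{align*}
For \eqref{E}, put $\tilde R_l(z)=D_{Y_l}(z-h)/D_{W_l}(z)$. The same argument requires
\begin{align*}
\Xi_{\vY,\vW+\phi'}\prod_{l<i}\psi_{W_l}(\phi')&=\Xi_{\vY\vW}\prod_{l\ne i}\tilde R_l(\phi'),\\
\Xi_{\vY-\phi,\vW}\prod_{l<i}\psi_{Y_l}(\phi)&=\Xi_{\vY\vW}\prod_{l\ne i}\tilde R_l(\phi).
\end{align*}
All four identities follow from \eqref{ratio} and the definition of $\psi$. This proves Theorem \ref{thm}. {\bf QED}

\subsection{AGT relation for quivers and degenerate fields}

Let all sites be even, and let $V(b,a)$ be the operator with matrix $Z_{\vY\vW}$. Then
\[
Z_{\vY\vW}=\frac{z_{\rm bif}(\vY,\vW)}{C'_\vY C_\vW},\qquad
C'_\vY=\prod_ic'_{Y_i}\prod_{l<i}\sN(Y_i,Y_l),\qquad C_\vW=\prod_ic_{W_i}\prod_{l<i}\sN(W_l,W_i).
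\]
By \eqref{armleg} we have $C_\vY C'_\vY=z_{\rm bif}(\vY,\vY)$. Multiplying matrices gives
\begin{equation}\label{chain}
\langle\emptyset|V(a^0,a^1)\,q_1^{\deg}\,V(a^1,a^2)\cdots q_n^{\deg}\,V(a^n,a^{n+1})|\emptyset\rangle=Z_{\rm inst}.
\end{equation}
The corresponding trace gives the circular quiver, since $J_\vY$ depends only on differences of momenta.

To identify $V(b,a)$, take $k=1$ and $\bar m=\frac1N\sum_i(b_i-a_i)$. Since $\sum_ir^{(i)}_n=0$, the operator \eqref{V} is the product of
\[
\exp\Big(\bar m\sum_{n>0}\frac{I_{-n}}n\Big)\exp\Big(-(\bar m+h)\sum_{n>0}\frac{I_n}n\Big)
\]
and an operator in the traceless bosons. After integration, the latter is the screened Toda vertex operator with the semi-degenerate charge $v_1\omega_1$, where $\omega_i$ are the fundamental weights.

We use the standard fact that the normalized matrix elements of a semi-degenerate field between descendants are fixed by $W_N$ symmetry and are rational in the momenta \cite{Wy,FL}. By Theorem \ref{thm} and Proposition \ref{p:nz}, the Toda field times this $U(1)$ factor equals $V(b,a)$ when $a$ and $m_1$ are generic and $N_1\ge\dots\ge N_{N-1}\ge0$. These values of $(b,a)$ are Zariski dense, so the equality holds for generic momenta.

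\begin{cor}
Take any $N$ and generic $\beta$ and momenta. The $W_N$ block on the sphere with two general and $n+1$ semi-degenerate fields, in the comb channel and multiplied by its $U(1)$ factor, equals \eqref{Zinst} as a power series. The necklace block on the torus with $n$ semi-degenerate fields likewise equals the instanton sum of the circular quiver.
\end{cor}

Now let all sites be odd, and put $\beta'=1-\beta$ and $m_k=0$. Then $H$ and $J_\vY$ are the usual $SU(N)$ objects at coupling $\beta'$. The weight $\Phi$ is the usual $A_{N-1}$ weight with $v_i=-\beta'\delta_{ik}$. The vertex operator is thus the fully degenerate field of the $k$-th antisymmetric representation, times a $U(1)$ factor.

Each screening variable replaces a neighbouring pair $(0,\beta')$ in $b-a$ by $(\beta',0)$. So every arrangement of $k$ zeros and $N-k$ entries $\beta'$ comes from an admissible order.

\begin{cor}
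In each of these $\binom Nk$ fusion channels, the normalized matrix elements of the degenerate field $-\beta'\omega_k$ are given by \eqref{Z}. They vanish unless $W_i/Y_i$ is a horizontal strip at the $k$ sites with $b_i=a_i$, and $Y_i/W_i$ is a horizontal strip at the other sites.
\end{cor}

For $1<k<N-1$ this field is not of the semi-degenerate type above. Its four-point blocks were identified with vortex sums by Gomis and Le Floch \cite{GL}. Since the basis is the same as in \eqref{chain} at coupling $\beta'$, any number of such fields can now be inserted in that chain, and every term of the sum remains a product.

\section{Conclusion and further prospects}

We have evaluated the Selberg average with two sets of Young diagrams for all Dynkin diagrams of $\mathfrak{gl}(m|n)$. The averages of \cite{ZM,ARW} and the four-dimensional averages of \cite{YCWZ,CYWZ} correspond to even sites, $k\in\{1,N\}$ and one empty set of diagrams.

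Several questions remain. We have shown that $\cS$ is nonzero, but we have not evaluated it when both parities occur. The AGT relation is established here as an identity of power series, with no claim about convergence. Finally, for general exponents $v_i$ the operator $\mathcal M$ has a pole at $w=1$. The Ward identity then needs a higher power of $w-1$, and our uniqueness argument does not apply.

\appendix
\section{Proof of the lemmas}
\label{a:lem}

\subsection{Proof of Lemma \ref{l:lax}}

Consider first one site $i$, and write $j=j^{(i)}$, $G=G_i$. Put
\[
g(w)=w^{-a_i/h}\exp\sum_{n\ne0}\frac{j_nw^{-n}}{nh},\qquad K=\,:\!g(w)g(y)^{-1}\!:\,,\qquad \Theta(w^my^n)=w^mG(z)\,w^n .
\]
Then $\cL_i=\Theta(K)$, and each matrix element is a finite sum. The first claim follows from $[j_n,K]=-\beta_i(w^n-y^n)K/h$.

For the second, set
\[
\delta=j(w)-j(y),\quad \dot j=\vartheta j,\quad \check j(w)=\sum_n|n|\,j_nw^{-n},\quad
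\Delta=\dot j(w)+\dot j(y)-\frac{w+y}{w-y}\,\delta .
\]
Wick's theorem gives $[H_i,K]=\,:\!QK\!:$ with
\[
Q=-\frac{j(w)^2-j(y)^2}{2h}+\frac{\beta_i-1}{2h}\big(\check j(w)-\check j(y)-\delta\big)+\frac{\beta_i}{2h^2}\,\Delta .
\]
The last term comes from the double contractions, by
\[
\sum_{m=1}^{n-1}(w^m-y^m)(w^{n-m}-y^{n-m})=n(w^n+y^n)-\frac{w+y}{w-y}(w^n-y^n).
\]

Next,
\[
[T,\Theta(w^my^n)]=w^m\Big(-(m+n)z+\frac h2(m^2-n^2-m-n)\Big)G(z)\,w^n .
\]
The exponents $m,n$ are produced by $-hw\partial_wK=\,:\!j(w)K\!:$ and $hy\partial_yK=\,:\!j(y)K\!:$. The factor $m+n$ thus becomes $-\delta/h$, which is divisible by $w-y$. Equation \eqref{G} implies
\[
[w,\,zG(z)]=(\beta_i-1)\,w\,G(z)+h\,G(z)\,w,
\]
and this removes the extra $z$. We obtain $[T,\cL_i]=\Theta(:\!Q'K\!:)$ with
\[
Q'=\frac{(\beta_i-1)w+hy}{h(w-y)}\,\delta+\frac{j(w)^2-j(y)^2}{2h}-\frac{\dot j(w)+\dot j(y)-\delta}{2}.
\]
Adding the two expressions and using $\beta_i(\beta_i-1)=\beta h$,
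\[
Q+Q'=-X_+(w)+X_-(y)+\frac{(1-h)(\beta_i+h)}{2h^2}\,\Delta .
\]
At an odd site $\beta_i+h=0$. At an even site the last term is killed by $\Theta$, since $\Delta$ is divisible by $(w-y)^2$ and $[w,[w,z]]=0$. This proves the lemma for one site.

For $N$ sites the first claim holds factor by factor. Put
\[
\mathcal H_r=H+T-\beta\sum_{n>0}n\Big(\sum_{i>r}I^{(i)}_{-n}w^n+\sum_{i\le r}I^{(i)}_nw^{-n}\Big).
\]
In both $\mathcal H_{r-1}$ and $\mathcal H_r$, the other sites couple to site $r$ and to $w$ only through $I^{(r)}_n+w^n/h$, which commutes with $\cL_r$. The one-site result then gives $\mathcal H_{r-1}\cL_r=\cL_r\mathcal H_r$. Hence $\mathcal H_0\cL=\cL\mathcal H_N$, which is the second claim. {\bf QED}

\subsection{Proof of Lemma \ref{l:gauss}}

Below we multiply only by row-finite matrices on the left and column-finite matrices on the right, so all sums are finite.

(i) Lemma \ref{l:lax} gives
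\[
L^{-1}(H+T+X_+)L=\cD\,U(H+T+X_-)U^{-1}\cD^{-1}.
\]
The left side does not lower the degree, and the right side does not raise it. So both equal their part of degree zero, which is $H+T$ on the left and $\cD(H+T)\cD^{-1}$ on the right. As $T$ commutes with $\cD(z)$, we get $[H,\cD]=0$.

Write $L=1+wL_{(1)}+\cdots$ and $U=1+U_{(1)}w^{-1}+\cdots$. We have $[T,w]=-wz$ and $[w^{-1},T]=-zw^{-1}$. The vanishing of the parts of degree $\pm1$ therefore reads
\[
(z-\ad H)L_{(1)}=-\beta I_{-1},\qquad (z+\ad H)U_{(1)}=-\beta I_1 .
\]

(ii) The hypothesis gives
\[
U'(A+wB)U^{-1}=\cD'^{-1}L'^{-1}(A+wB)L\,\cD .
\]
The left side has degrees at most $n+1$, and the right side has degrees at least $n$. The part of degree $n$ is \eqref{gF}. The part of degree $n+1$ is \eqref{gE}, after moving $w$ to the left. {\bf QED}

\subsection{Proof of Lemma \ref{l:pieri}}

By Lemma \ref{l:lax}, we may apply Lemma \ref{l:gauss}(ii) to $(A,B)=(1,hI_{-1})$ with $\cL'=w\cL w^{-1}$, and to $(A,B)=(hI_1,1)$ with $\cL'=\cL$. Conjugation by $w$ replaces $z$ by $z+h$. We obtain
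\begin{gather}
\cD I_{-1}\cD^{-1}=S(z-\ad H)\,I_{-1},\qquad \cD^{-1}I_1\cD=S(z+\ad H)\,I_1,\label{DI}\\
\cD(z)^{-1}\cD(z-h)=1-\beta h\,[f(z),I_{-1}].\label{psi}
\end{gather}

\underline{\bf Step 1:} One site.
We have $\cD\cdot1=G_1(z-a_1)$. The ordinary Pieri rule expands $p_1P_Y$ in the $P_{Y+\phi}$, with nonzero coefficients, and these have distinct $H$-eigenvalues. Apply the first identity of \eqref{DI} to $\cD P_Y$ and project on the eigenspaces of $H$, which $\cD$ preserves. By induction, $\cD P_{Y+\phi}=S(z-\phi)D_Y(z)P_{Y+\phi}$. The coefficients $f_{Y,\phi}$ are nonzero by adjointness.

\underline{\bf Step 2:} Eigenvalues for $N$ sites.
We use induction on $N$. Let the subscript $1$ refer to the first site and a hat to the remaining sites, with degrees $d$ and $\hat d$. Then
\[
\cL=L_1\cD_1\,(U_1\hat L)\,\hat\cD\hat U .
\]
In each finite truncation, the matrices that neither raise $d$ nor lower $\hat d$ form an algebra. It contains $U_1\hat L$ and its Gauss factors. The matrices that strictly lower $d$ and strictly raise $\hat d$ form an ideal, and modulo this ideal $U_1\hat L\equiv\hat LU_1$. So the Gauss factors of $U_1\hat L$ are congruent to $\hat L$, $1$ and $U_1$. It follows that
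\begin{equation}\label{cop}
\cD=\cD_1\hat\cD+\cdots,\qquad e(z)=e_1(z)+\cD_1(z-h)\cD_1(z)^{-1}\hat e(z)+\cdots,
\end{equation}
where the dots lower $d$. By \eqref{H}, also $J_\vY=P_{Y_1}J_{Y_2\dots Y_N}+{}$terms of lower $d$.

Thus $(\cD-D_\vY)J_\vY$ has $d<|Y_1|$. It also has the same $H$-eigenvalue and total degree as $J_\vY$. For generic momentum it must vanish.

\underline{\bf Step 3:} Pieri coefficients.
Suppose $I_{-1}$ has a nonzero matrix element from $\vY$ to $\vec Z$. By \eqref{DI}, $D_{\vec Z}/D_\vY=S(z-\phi)$, where $\phi$ is the difference of their $H$-eigenvalues. The coefficient of $z^{-r-2}$ in $\log S(z-\phi)$ is a polynomial in $\phi$ of exact degree $r$. So the contents of $\vec Z$, and those of $\vY$ together with $\phi$, have the same power sums. Hence $\vec Z=\vY+\phi$. The same argument applies to $I_1$.

We now have $\operatorname{Res}_{z=\phi}e(z)J_\vY=e_{\vY,\phi}J_{\vY+\phi}$. If $\phi$ is at the first site, the part with $d=|Y_1|+1$ gives $e_{\vY,\phi}=e_{Y_1,\phi}$. Otherwise take the part with $d=|Y_1|$ and use \eqref{cop}. The term $e_1(z)$ has no pole at $\phi$, so
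\[
e_{\vY,\phi}=\psi_{Y_1}(\phi)\,e_{(Y_2,\dots,Y_N),\phi}.
\]
This proves the first formula of \eqref{ef}.

Finally, the diagonal element of \eqref{psi} gives
\[
-\beta h\,e_{\vY,\phi}f_{\vY,\phi}=\operatorname*{Res}_{z=\phi}\prod_l\psi_{Y_l}(z).
\]
Comparison with the same identity for one site gives the second formula. For $l\neq i$ the factors $\psi_{Y_l}(\phi)$ are finite and nonzero, because $\phi\notin a_l+\Lambda$. {\bf QED}

\section{Proof of Proposition \ref{p:nz}}
\label{a:nz}

We follow the idea of Schechtman and Varchenko \cite{SchV} that collapsing loops onto the real line produces the contravariant form of a quantum group. Write $[x]=\sin\pi x$.

Suppose that $\cS=0$ at a generic point with large $\operatorname{Re}u_i$. By Theorem \ref{thm}, $V\cdot1=0$. So every polynomial that is symmetric in each $x^{(i)}$ integrates to zero against $\Phi$. Consider
\[
F(\zeta)=\int\Phi\prod_s\frac{dx_s}{\zeta_s-x_s}.
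\]
The loops can be shrunk towards $[0,1]$, so $F$ is holomorphic on $(\mathbb C\setminus[0,1])^M$. Its sum over the node-preserving permutations $\sigma$ of the $\zeta_s$ has zero expansion at infinity, and hence vanishes identically.

\underline{\bf Step 1:} The jump of $F$.
Fix distinct $\tau_s\in(0,1)$. The function $F$ has a limit as $\zeta_s\to\tau_s\pm i0$, for each choice of signs, since near $\tau_s$ all loops can be pushed together to the opposite side. The jump is the alternating sum of these $2^M$ limits.

Move $C_M$ outwards across a disc around $\tau_M$ containing $\zeta_M$. The new integral is holomorphic in $\zeta_M$ in that disc and has no jump, so only the residue contributes. In the residue, do the same with $C_{M-1}$, and so on. The jump of $F$ is therefore that of $(2\pi i)^M\Phi(\zeta)$.

For $t<s$, the argument of $\zeta_s-\zeta_t$ tends to $0$ if $\tau_t<\tau_s$. If $\tau_t>\tau_s$, it tends to $\pm\pi$ according to the side of $\zeta_s$. So the jump is a nonzero constant times
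\[
\Phi_+(\tau)\prod_s\Big[v_{i_s}+\sum_{t<s,\ \tau_t>\tau_s}\gamma_{i_si_t}\Big].
\]
Here $\Phi_+$ is $\Phi$ with each linear factor replaced by its modulus, and it is invariant under $\sigma$. Taking $\tau_1>\dots>\tau_M$, we conclude that
\begin{equation}\label{sum}
\sum_\sigma\prod_s\Big[v_{i_s}+\sum_{t<s,\ \sigma(t)<\sigma(s)}\gamma_{i_si_t}\Big]=0 .
\end{equation}

\underline{\bf Step 2:} The sum is nonzero.
For each site take a vector space with basis $|\mu\rangle$, $\mu\in\Sigma_i$. Define
\[
A_i|\mu\rangle=|\mu+\beta_i\rangle,\qquad B_i|\mu\rangle=[\mu]\,|\mu-\beta_i\rangle,
\]
where vectors outside $\Sigma_i$ are zero. For each of the four kinds of $\Sigma_i$ one has $B_iA_i=[\mu_i+\beta]$ and $A_iB_i=[\mu_i]$. On the tensor product put $E_i=B_iA_{i+1}$ and $F_i=A_iB_{i+1}$. The addition formula for the sine gives
\[
E_iF_l-F_lE_i=-\delta_{il}\,[\beta]\,[\mu_i-\mu_{i+1}].
\]
By \eqref{m}, the vector $|m\rangle=|m_1\rangle\otimes\dots\otimes|m_N\rangle$ is killed by every $E_i$. On this vector $\mu_i-\mu_{i+1}=v_i$, and $F_l$ increases $\mu_i-\mu_{i+1}$ by $\gamma_{il}$.

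Commute the $E$'s to the right in
\[
E_{i_1}\cdots E_{i_M}F_{i_M}\cdots F_{i_1}|m\rangle .
\]
The result is $(-[\beta])^M|m\rangle$ times the left side of \eqref{sum}.

On the other hand, for an admissible order the $F$'s follow a path inside $\prod_i\Sigma_i$, and the $E$'s retrace it. Each step contributes a factor $[\mu]$ with $\mu$ and $\mu-\beta_i$ in $\Sigma_i$. Such a $\mu$ is never an integer, since $\beta\notin\mathbb Q$, and $m_k\notin\Lambda$ if site $k$ is even. The vector is therefore nonzero, which contradicts \eqref{sum}. {\bf QED}

\end{document}
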